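\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[centering, margin=1.1in]{geometry}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\pmod}[1]{\, (\mathrm{mod}\ #1)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)_n}
\newcommand{\tleg}[2]{\big(\frac{#1}{#2}\big)_n}

\begin{document}

\title[Lower bounds for the cubic and quartic large sieves]{Lower bounds for the cubic and quartic \\ large sieves via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

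\begin{abstract}
    We give a short proof of the lower bounds of de Faveri, Dunn, and Hoffstein for the cubic and quartic large sieves. One argument covers both orders and all ranges of the parameters.

    We pair a sum of Gauss sums with a shorter sum over primes. After Poisson summation, the bias appears as the contribution of perfect powers. The errors are controlled by one mean value inequality, which we prove from scratch. Neither metaplectic forms nor any known large sieve upper bound is needed.
\end{abstract}

\maketitle

\section{Introduction}

A large sieve inequality is a bound for the squared operator norm of a matrix of arithmetic harmonics. If the matrix has about $A$ rows and $B$ columns, and a positive proportion of its entries have modulus one while the rest vanish, then the order of this quantity lies between $A+B$ and $AB$. The family is called \emph{perfectly orthogonal} when the smaller value is correct up to a factor $(AB)^\eps$.

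Quadratic characters have this property, by work of Heath-Brown \cite{HB95} over $\Q$ and of Goldmakher and Louvel \cite{GL} over number fields. For characters of order $n \geq 3$, Heath-Brown \cite{HB00} (for $n=3$) and Blomer, Goldmakher, and Louvel \cite{BGL} obtained upper bounds with an extra term $(AB)^{2/3}$. Dunn and Radziwi{\l\l} \cite{DR} discovered that this term is really present for $n=3$, assuming the Generalized Riemann Hypothesis. De Faveri, Dunn, and Hoffstein \cite{DDH} removed the hypothesis, and also proved a lower bound for $n=4$. De Faveri \cite{dF} has since established an upper bound for every $n$, which matches both of their lower bounds.

\subsection{Results}

Let $n \in \{3,4\}$ and $\OO := \Z[\zeta_n]$, and write $N(a) := |a|^2$. Call $a \in \OO$ \emph{primary} if $a \equiv 1 \pmod{3}$ when $n=3$, and if $a \equiv 1 \pmod{(1+i)^3}$ when $n=4$. With $a$ and $b$ running over primary elements, set
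\begin{equation*}
    \Xi_n(A,B) := \sup_{\boldsymbol{\beta} \neq 0} \frac{1}{\|\boldsymbol{\beta}\|_2^2} \sum_{N(a) \leq A} \mu^2(a) \, \Bigg| \sum_{N(b) \leq B} \mu^2(b) \beta_b \leg{a}{b} \Bigg|^2.
\end{equation*}
We give a new proof of the two main results of \cite{DDH}.

\begin{theorem}[Cubic lower bound] \label{thm:cubic}
    For all $A, B \geq 1$ and $\eps > 0$,
    \begin{equation*}
        \Xi_3(A,B) \gg_\eps (AB)^{-\eps} \big(A + B + (AB)^{2/3}\big).
    \end{equation*}
\end{theorem}

\begin{theorem}[Quartic lower bound] \label{thm:quartic}
    For all $A, B \geq 1$ and $\eps > 0$,
    \begin{equation*}
        \Xi_4(A,B) \gg_\eps (AB)^{-\eps} \big(A + B + A^{3/4}B^{1/2} + A^{1/2}B^{3/4}\big).
    \end{equation*}
\end{theorem}

In \cite{DDH}, the cubic case rests on Patterson's determination of the coefficients of the cubic theta function and on a second moment bound for Kubota's Dirichlet series. The quartic case requires a regularized Rankin--Selberg method on hyperbolic $3$-space, together with Suzuki's relations among the coefficients of the quartic theta function. Our proof uses the reciprocity laws, Poisson summation, and the prime ideal theorem in a fixed ray class.

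\subsection{Discussion of the proof}

Here is a heuristic outline. Suppose that $A^{1/2} \leq B \leq A$, and ignore for now the condition that $a$ be squarefree. Write $\chi_b := \tleg{\cdot}{b}$, let $\widetilde{g}(\chi_b)$ be its normalized Gauss sum, and consider
\begin{equation*}
    S(a) := \sum_{N(b) \approx B} \frac{\chi_b(a)}{\widetilde{g}(\chi_b) N(b)^{1/2}} \qquad \text{and} \qquad T(a) := \sum_{\substack{N(q) \approx A^{1/2} \\ q \text{ prime}}} \frac{\overline{\chi_q}(a)}{\widetilde{g}(\overline{\chi_q}) N(q)^{1/2}}.
\end{equation*}
Both coefficient vectors have norm about $1$, and $T$ is short enough that $\sum_{N(a) \leq A} |T(a)|^2 \approx A$. When Poisson summation is applied to $\sum_a S(a)T(a)$, the Gauss sums cancel. With $H := B/A^{1/2}$, this leaves
\begin{equation*}
    \sum_{N(a) \leq A} S(a)T(a) \approx \frac{1}{H} \sum_{N(k) \leq H} \Big( \sum_{b} \overline{\chi_b}(k) \Big) \Big( \sum_{q} \chi_q(k) \Big).
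\end{equation*}
The sum over $b$ oscillates unless $k$ is an $n$-th power, and the $n$-th powers contribute about $AH^{1/n}$. By Cauchy--Schwarz, $\sum_{a} |S(a)|^2$ is then at least about $AH^{2/n} = A^{1-1/n}B^{2/n}$, as required.

To restore the squarefree condition we write $\mu^2(a) = \sum_{d^2 \mid a} \mu(d)$. Both the terms with large $d$ and the oscillating dual terms with small $d$ are averages over a family of characters with two parameters. Corollary \ref{cor:sieve} bounds all such averages. It is weaker than the optimal large sieve, but it allows variables that are not squarefree, and no Gauss sums need to be tracked in its proof.

Several of these ideas come from earlier work. Gauss sums are the test vector in \cite{DR, DDH}. The splitting of the Gauss sum after Poisson summation is used in \cite{HB00, BGL}. Perfect powers among the dual frequencies play a central role in the dispersion estimate of \cite{DR}, and they explain the shape of the bound in \cite{dF}. The method closest to ours is that of Xu and Sang \cite{XS}, who prove the corresponding lower bound for $n=6$. They evaluate the mean square of a sum like $S$ by Poisson summation. They then reach squarefree variables and the full range of parameters using the upper bound of \cite{dF} and a moment estimate from a 2026 manuscript of OpenAI. Pairing $S$ with $T$ makes such inputs unnecessary here.

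The device of pairing with a shorter sum is familiar from lower bounds for moments \cite{RS}, and our treatment of $\mu^2$ follows \cite{Sou}. Proposition \ref{prop:mean} is an analogue of Jutila's mean square bound for real characters \cite{Jut}, and its proof is a simple form of the recursion in \cite{HB95}. For $n=3$ it is closely related to \cite[Theorem~1.2]{dF}.

\section{Notation}

\subsection{Number fields}

Let $K := \Q(\zeta_n)$, with discriminant $d_K \in \{-3,-4\}$. Let $\lambda$ be the ramified prime, namely $1-\zeta_3$ or $1+i$. Every ideal coprime to $\lambda$ has exactly one primary generator. \emph{Unless stated otherwise, sums over elements of $\OO$ run over primary elements.}

We recall the reciprocity laws \cite[Chapter 9]{IR}. For primary $a$ and $b$,
\begin{equation} \label{eq:reciprocity}
    \Big(\frac{a}{b}\Big)_3 = \Big(\frac{b}{a}\Big)_3 \qquad \text{and} \qquad \Big(\frac{a}{b}\Big)_4 = (-1)^{\frac{N(a)-1}{4} \cdot \frac{N(b)-1}{4}} \Big(\frac{b}{a}\Big)_4.
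\end{equation}
If $b \equiv 1 \pmod{n^2}$, then the sign above is $+1$, and the supplementary laws show that $\chi_b := \tleg{\cdot}{b}$ equals $1$ at $\lambda$ and at every unit. By the prime ideal theorem for ray classes \cite{Lan}, the number of primes $\pi \equiv 1 \pmod{n^2}$ with $N(\pi) \leq X$ is asymptotic to a positive constant times $X/\log X$.

\subsection{Characters} \label{sec:characters}

A \emph{character modulo $f$} will mean a Dirichlet character of $\OO$ modulo $f$ that is trivial on units, so that it is also a function of ideals. If $n^2 \mid f$, then every invertible class modulo $f$ is uniquely a unit times a primary class. In that case each character of the group of invertible primary classes extends uniquely to a character modulo $f$, and we specify characters by their values on primary elements.

Fix a primary $m$. By \eqref{eq:reciprocity}, each of the functions $x \mapsto \tleg{x}{m}$ and $x \mapsto \tleg{m}{x}$ has the form $\xi \chi_m$, where $\xi$ is a character modulo $n^2$. For any such $\xi$,
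\begin{equation} \label{eq:principal}
    \xi\chi_m \text{ is principal only if } m \text{ is the $n$-th power of a primary element.}
\end{equation}
Indeed, if $n \nmid \ord_\pi(m)$, evaluate at a primitive root modulo $\pi$ that is congruent to $1$ modulo $n^2$ and modulo the other primes dividing $m$.

A \emph{kernel} is one of the functions $\kappa(x,y) = \tleg{x}{y}^j$ or $\kappa(x,y) = \tleg{y}{x}^j$, where $1 \leq j \leq n-1$. Transposes and complex conjugates of kernels are kernels. For primary $y$ and $y'$, the function
\begin{equation*}
    \kappa_{y,y'}(x) := \kappa(x,y) \overline{\kappa(x,y')}
\end{equation*}
is a character modulo $n^2yy'$. If it is principal, then $(y/y')^j$ is an $n$-th power by \eqref{eq:principal}. This forces $y = gu^r$ and $y' = gv^r$ with $g, u, v$ primary and $r = n/(n,j) \geq 2$. Hence
\begin{equation} \label{eq:diagonal}
    \#\big\{(y,y') : N(y), N(y') \leq Y, \ \kappa_{y,y'} \text{ principal}\big\} \ll \sum_{N(g) \leq Y} \frac{Y}{N(g)} \ll Y \log 2Y.
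\end{equation}

\subsection{Gauss sums and weights}

For a primitive character $\chi$ modulo $f$, let
\begin{equation*}
    \widetilde{g}(\chi) := N(f)^{-1/2} \sum_{r \in \OO/(f)} \chi(r) \, \check{e}\Big(\frac{r}{f\sqrt{d_K}}\Big), \qquad \text{where } \check{e}(z) := e^{2\pi i(z + \overline{z})}.
\end{equation*}
Then $|\widetilde{g}(\chi)| = 1$. Put $c := 2\pi |d_K|^{-1/2}$, and for $t > 0$ define
\begin{equation*}
    V(t) := e^{-ct} \qquad \text{and} \qquad W(t) := \sum_{j \geq 0} V\big(N(\lambda)^j t\big).
\end{equation*}
We have $V(t) \leq W(t) \ll e^{-ct}\log(2 + 1/t)$, and $\sum_x W(N(x)/X) \ll X$ for all $X > 0$. Finally, for a character $\chi$ and $X > 0$, set
\begin{equation*}
    \theta(\chi, X) := X^{-1/2} \sum_{\mathfrak{a} \neq 0} \chi(\mathfrak{a}) V\Big(\frac{N(\mathfrak{a})}{X}\Big).
\end{equation*}
If $n^2$ divides the modulus, then this is a sum over primary elements. Trivially $\theta(\chi, X) \ll X^{1/2}$.

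\subsection{Asymptotic inequalities}

Estimates involving $\eps$ hold for every $\eps > 0$, and their implied constants may depend on $\eps$. We allow the value of $\eps$ to change from line to line.

\section{Poisson summation}

Let $\chi$ be a primitive non-principal character modulo $f$. The lattice $\OO$ has covolume $\frac{1}{2}|d_K|^{1/2}$, and its dual with respect to $\check{e}$ is $\OO/\sqrt{d_K}$. Poisson summation of the Gaussian $V(|z|^2/X)$ over each class modulo $f$ gives Hecke's transformation formula
\begin{equation} \label{eq:hecke}
    \theta(\chi, X) = \widetilde{g}(\chi) \cdot \theta\big(\overline{\chi}, N(f)/X\big).
\end{equation}
We need two consequences of this identity.

\begin{lemma}[Splitting of the Gauss sum] \label{lem:poisson}
    Let $b, q \equiv 1 \pmod{n^2}$ be squarefree and coprime, with $q \neq 1$. Then for $Y > 0$,
    \begin{equation} \label{eq:poisson}
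        \frac{1}{\widetilde{g}(\chi_b) \widetilde{g}(\overline{\chi_q}) N(bq)^{1/2}} \sum_{u} \chi_b \overline{\chi_q}(u) W\Big(\frac{Y N(u)}{N(bq)}\Big) = \frac{1}{Y} \sum_{k} \overline{\chi_b} \chi_q(k) W\Big(\frac{N(k)}{Y}\Big).
    \end{equation}
\end{lemma}

\begin{proof}
    The character $\chi := \chi_b \overline{\chi_q}$ is primitive modulo $bq$. The Chinese remainder theorem and \eqref{eq:reciprocity} give
    \begin{equation*}
        \widetilde{g}(\chi) = \chi_b(q) \overline{\chi_q}(b) \cdot \widetilde{g}(\chi_b) \widetilde{g}(\overline{\chi_q}) = \widetilde{g}(\chi_b) \widetilde{g}(\overline{\chi_q}).
    \end{equation*}
    Apply \eqref{eq:hecke} with $X = N(bq)/Y$. Since $\chi(\lambda) = 1$, summing over the powers of $\lambda$ turns $V$ into $W$ on both sides.
\end{proof}

\begin{lemma}[Shortening a character sum] \label{lem:short}
    Let $\chi$ be a non-principal character modulo $f$, where $n^2 \mid f$ and $N(f) \leq F$. Then for $X > 0$,
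    \begin{equation} \label{eq:PV}
        X^{1/2} \theta(\chi, X) \ll F^{1/2+\eps}.
    \end{equation}
    Moreover, for every $M \geq (\log F)^2 \min(X, F/X)$,
    \begin{equation} \label{eq:short}
        |\theta(\chi, X)|^2 \ll F^\eps \Bigg( 1 + \int_{-\infty}^\infty \bigg| \sum_{N(x) \leq M} \frac{\chi(x)}{N(x)^{1/2+it}} \bigg|^2 e^{-|t|} \, dt \Bigg).
    \end{equation}
    In particular, $M = F^{1/2} (\log F)^2$ is admissible for all $X$.
\end{lemma}

\begin{proof}
    We first show that
    \begin{equation} \label{eq:sup}
        \theta(\chi, X) \ll F^\eps \sup_{0 < Y \leq \min(X, F/X)} |\theta(\chi, Y)|.
    \end{equation}
    We may assume that $X > F/X$. Let $\chi$ be induced by the primitive character $\chi^*$ modulo $f^*$, and let $\mathfrak{r}$ be the product of the prime ideals that divide $f$ but not $f^*$. Then
    \begin{equation*}
        \theta(\chi, X) = \sum_{\mathfrak{g} \mid \mathfrak{r}} \frac{\mu(\mathfrak{g})\chi^*(\mathfrak{g})}{N(\mathfrak{g})^{1/2}} \, \theta\Big(\chi^*, \frac{X}{N(\mathfrak{g})}\Big) \quad \text{and} \quad \theta(\chi^*, Y) = \sum_{\mathfrak{h} \mid \mathfrak{r}^\infty} \frac{\chi^*(\mathfrak{h})}{N(\mathfrak{h})^{1/2}} \, \theta\Big(\chi, \frac{Y}{N(\mathfrak{h})}\Big).
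    \end{equation*}
    By \eqref{eq:hecke}, $|\theta(\chi^*, X/N(\mathfrak{g}))| = |\theta(\chi^*, Y)|$ for $Y = N(f^*\mathfrak{g})/X \leq F/X$. Since $\sum_{\mathfrak{g}, \mathfrak{h}} N(\mathfrak{g}\mathfrak{h})^{-1/2} \ll F^\eps$, we obtain \eqref{eq:sup}.

    The trivial bound for $\theta(\chi, Y)$ now gives \eqref{eq:PV}. For \eqref{eq:short}, take $Y$ as in \eqref{eq:sup}, so that $Y \leq F^{1/2}$ and $M \geq Y(\log F)^2$. The terms with $N(x) > M$ contribute $O(1)$ to $\theta(\chi, Y)$. In the remaining terms we insert
    \begin{equation*}
        Y^{-1/2} V\Big(\frac{N(x)}{Y}\Big) = \frac{1}{2\pi} \int_{-\infty}^\infty \frac{\Gamma(\frac{1}{2}+it) Y^{it}}{(cN(x))^{1/2+it}} \, dt,
    \end{equation*}
    and conclude by Cauchy--Schwarz and the bound $\Gamma(\frac{1}{2}+it) \ll e^{-|t|}$.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-bounds for character sums}

For $X > 0$ and $Y \geq 1$, let
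\begin{equation*}
    E(X,Y) := \max_\kappa \sum_{\substack{N(y), N(y') \leq Y \\ \kappa_{y,y'} \text{ non-principal}}} |\theta(\kappa_{y,y'}, X)|^2,
\end{equation*}
where the maximum is over all kernels.

\begin{prop}[Square root cancellation on average] \label{prop:mean}
    Uniformly for $X > 0$ and $Y \geq 1$, we have $E(X,Y) \ll Y^{2+\eps}$.
\end{prop}

\begin{proof}
    We compare $E$ with
    \begin{equation*}
        J(X,Y) := \sup_{\kappa, \boldsymbol{\alpha}} \sum_{N(y), N(y') \leq Y} \bigg| \sum_{N(x) \leq X} \alpha_x \kappa_{y,y'}(x) \bigg|^2,
    \end{equation*}
    where the supremum is over all kernels and all coefficients with $|\alpha_x| \leq N(x)^{-1/2}$. Note that $J$ is non-decreasing in $Y$. Taking $F := n^4Y^2$ in \eqref{eq:short}, we get
    \begin{equation} \label{eq:EJ}
        E(X,Y) \ll Y^\eps \big(Y^2 + J(M,Y)\big) \qquad \text{whenever } M \geq (\log F)^2 \min(X, F/X).
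    \end{equation}

    In the other direction, split the inner sum in $J(X,Y)$ into dyadic blocks $X_1/2 < N(x) \leq X_1$. For each block, majorize the outer sum using the weight $V(N(y)/Y) V(N(y')/Y)$ and open the square. The result is
    \begin{equation*}
        \sum_{x, x'} \alpha_x \overline{\alpha_{x'}} \, \bigg| \sum_y \kappa(x,y) \overline{\kappa(x',y)} V\Big(\frac{N(y)}{Y}\Big) \bigg|^2 \ll \frac{Y}{X_1} \sum_{N(x), N(x') \leq X_1} |\theta(\kappa'_{x,x'}, Y)|^2,
    \end{equation*}
    where $\kappa'$ is the transpose of $\kappa$. Bounding the principal terms trivially and counting them by \eqref{eq:diagonal}, we find for $X \geq 1$ that
    \begin{equation} \label{eq:JE}
        J(X,Y) \ll X^\eps \Big( Y^2 + Y \sup_{1 \leq X_1 \leq X} \frac{E(Y, X_1)}{X_1} \Big).
    \end{equation}

    Call $r \in [0,1)$ \emph{good} if $J(X,Y) \ll_{r,\eps} Y^{2+\eps}$ whenever $1 \leq X \leq Y^r$. Clearly $0$ is good. We claim that if $r$ is good, then so is every $r'$ with $0 < r' < 1/(2-r)$. Let $1 \leq X_1 \leq X \leq Y^{r'}$. Then $X_1^2/Y \leq X_1^{2-1/r'}$, and $2 - 1/r' < r$. So if $X_1$ is large in terms of $r$ and $r'$, we may apply \eqref{eq:EJ} to $E(Y,X_1)$ with $M = X_1^r$. As $r$ is good, this gives $E(Y, X_1) \ll X_1^{2+\eps}$. For bounded $X_1$ the same estimate follows from \eqref{eq:PV}. Now \eqref{eq:JE} yields $J(X,Y) \ll Y^\eps(Y^2 + XY) \ll Y^{2+\eps}$, which proves the claim. Since $1/(2-r) > r$ on $[0,1)$, the good numbers have supremum $1$, and hence every $r < 1$ is good.

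    Finally, take $M = F^{1/2}(\log F)^2$ in \eqref{eq:EJ}. Then $Y \leq M \ll Y^{1+\eps}$. Using monotonicity and the fact that $1/(1+\eps)$ is good, we obtain
    \begin{equation*}
        J(M,Y) \leq J(M, M^{1+\eps}) \ll M^{(1+\eps)(2+\eps)}.
    \end{equation*}
    The proposition follows.
\end{proof}

\begin{corollary}[A large sieve with two parameters] \label{cor:sieve}
    Let $\kappa$ and $\kappa'$ be kernels, let $R, Z \geq 1$, and suppose that $|\alpha_x| \leq N(x)^{-1/2}$. Then
    \begin{equation*}
        \sum_{\substack{u, v \\ N(uv) \leq R}} \bigg| \sum_{N(x) \leq Z} \alpha_x \kappa(u,x) \kappa'(v,x) \bigg|^2 \ll (RZ)^\eps \big(R + R^{1/2}Z\big).
    \end{equation*}
\end{corollary}

\begin{proof}
    At the cost of a factor $(RZ)^\eps$, we may restrict to $Z_1/2 < N(x) \leq Z_1$ with $1 \leq Z_1 \leq Z$, and to a box $N(u) \leq R_1$, $N(v) \leq R_2$ with $R_1R_2 = 2R$. Majorize the outer sum using the weight $V(N(u)/R_1)V(N(v)/R_2)$ and open the square. This gives the bound
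    \begin{equation*}
        \ll \frac{R^{1/2}}{Z_1} \sum_{N(x), N(x') \leq Z_1} |\theta(\kappa_{x,x'}, R_1)| \cdot |\theta(\kappa'_{x,x'}, R_2)|.
    \end{equation*}
    By \eqref{eq:diagonal} and the trivial bound, the pairs for which one of the two characters is principal contribute $\ll R \log 2Z$. By Cauchy--Schwarz and Proposition \ref{prop:mean}, the other pairs contribute $\ll R^{1/2} Z^{1+\eps}$.
\end{proof}

\section{Proof of Theorems \ref{thm:cubic} and \ref{thm:quartic}}

A matrix and its transpose have the same norm, so \eqref{eq:reciprocity} gives $\Xi_n(A,B) \leq 2\,\Xi_n(B,A)$. (For $n=4$, separate the rows according to the parity of $\frac{N(a)-1}{4}$.) We may therefore assume that $A \geq B$. Both theorems then reduce to
\begin{equation} \label{eq:goal}
    \Xi_n(A,B) \gg_\eta A^{-\eta} \big(A + A^{1-1/n}B^{2/n}\big)
\end{equation}
for each fixed $\eta > 0$. The choice $\beta_b = \mathbf{1}_{b=1}$ shows that $\Xi_n(A,B) \gg A$. In particular, we may assume that $A$ is large in terms of $\eta$.

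\subsection{Case 1: \texorpdfstring{$B \leq A^{1/2+\eta}$}{small B}}

Here $A^{1-1/n}B^{2/n} \leq A^{1+\eta}$, so the bound $\Xi_n(A,B) \gg A$ implies \eqref{eq:goal}.

\subsection{Case 2: \texorpdfstring{$A^{1/2+\eta} < B \leq A$}{large B}}

Write $X \lesssim Y$ if $X \ll_\eps A^\eps Y$ for every $\eps > 0$, and call a quantity \emph{negligible} if it is $O(A^{-100})$. Set
\begin{equation*}
    L := (\log A)^2, \qquad Q := A^{1/2}, \qquad H := \frac{LB}{Q}, \qquad D := H^{2/3}.
\end{equation*}
We will often use the relations
\begin{equation} \label{eq:sizes}
    A^\eta \leq H \lesssim Q \leq B \leq HQ \qquad \text{and} \qquad BQ/H = A/L.
\end{equation}
Let $\mathcal{B}$ be the set of squarefree $b \equiv 1 \pmod{n^2}$ with $N(b) \leq B$, and put $v_b := V(LN(b)/B)$. Let $\mathcal{Q}$ be the set of primes $q \equiv 1 \pmod{n^2}$ with $Q/2 < N(q) \leq Q$. Define
\begin{equation*}
    G(a) := \sum_{b \in \mathcal{B}} \sum_{q \in \mathcal{Q}} \frac{v_b \cdot \chi_b \overline{\chi_q}(a)}{\widetilde{g}(\chi_b) \widetilde{g}(\overline{\chi_q}) N(bq)^{1/2}} \, W\Big(\frac{H N(a)}{N(bq)}\Big) \qquad \text{and} \qquad \mathcal{X} := \sum_a \mu^2(a) G(a).
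\end{equation*}
We will bound $\mathcal{X}$ from above in terms of $\Xi_n(A,B)$, and from below by Poisson summation.

\medskip
\noindent\textbf{Step 1: the upper bound.} The argument of $W$ in $G(a)$ is at least $LN(a)/A$, so the terms with $N(a) > A$ are negligible here and in Step 2. The Mellin transform of $W$ is $\widetilde{W}(s) = c^{-s}\Gamma(s)(1 - N(\lambda)^{-s})^{-1}$, and its $L^1$-norm on the line $\Re(s) = \sigma := 1/\log A$ is $O(L)$. Mellin inversion gives
\begin{equation} \label{eq:separate}
    |G(a)| \leq \int_{(\sigma)} |\widetilde{W}(s)| \cdot |S_s(a) T_s(a)| \, |ds|,
\end{equation}
where
\begin{equation*}
    S_s(a) := \sum_{b \in \mathcal{B}} \frac{v_b N(b)^{s-1/2}}{\widetilde{g}(\chi_b)} \chi_b(a) \qquad \text{and} \qquad T_s(a) := \sum_{q \in \mathcal{Q}} \frac{N(q)^{s-1/2}}{\widetilde{g}(\overline{\chi_q})} \overline{\chi_q}(a).
\end{equation*}
The coefficients of these sums are $O(N(b)^{-1/2})$ and $O(N(q)^{-1/2})$. Thus the definition of $\Xi_n$ and Corollary \ref{cor:sieve} (keeping only $v=1$) give, respectively,
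\begin{equation*}
    \sum_{N(a) \leq A} \mu^2(a) |S_s(a)|^2 \lesssim \Xi_n(A,B) \qquad \text{and} \qquad \sum_{N(a) \leq A} |T_s(a)|^2 \lesssim A + A^{1/2}Q = 2A.
\end{equation*}
By Cauchy--Schwarz,
\begin{equation} \label{eq:upper}
    |\mathcal{X}|^2 \lesssim A \cdot \Xi_n(A,B).
\end{equation}

\medskip
\noindent\textbf{Step 2: large square divisors.} We have $\mathcal{X} = \sum_d \mu(d) \sum_u G(ud^2)$. If $N(d) > D$ and $N(ud^2) \leq A$, then $N(ud) \leq A/D$. Since $n \geq 3$, both factors of $\chi_x(ud^2) = \tleg{u}{x} \tleg{d}{x}^2$ are kernels. As $(A/D)^{1/2} \leq Q \leq B$, Corollary \ref{cor:sieve} gives
\begin{equation*}
    \sum_{N(ud) \leq A/D} |S_s(ud^2)|^2 \lesssim (A/D)^{1/2} B \qquad \text{and} \qquad \sum_{N(ud) \leq A/D} |T_s(ud^2)|^2 \lesssim (A/D)^{1/2} Q.
\end{equation*}
By \eqref{eq:separate} and Cauchy--Schwarz, the terms with $N(d) > D$ contribute
\begin{equation*}
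    \lesssim (ABQ/D)^{1/2} \leq A (H/D)^{1/2} = AH^{1/6}.
\end{equation*}

\medskip
\noindent\textbf{Step 3: the dual sum.} For $N(d) \leq D$, we transform the sum over $u$ by \eqref{eq:poisson} with $Y = HN(d)^2$. This identity is valid when $q \nmid b$. We use it for all pairs $(b,q)$, and bound the resulting error by estimating both of its sides when $q \mid b$.

There are $O(B)$ pairs with $q \mid b$ and $b \neq q$. For these, $\chi_b\overline{\chi_q}$ is a non-principal character modulo $n^2b$. Apply \eqref{eq:PV} to the terms in the definition of $W$, bounding trivially those that give a sum of length less than $1$. The left side of \eqref{eq:poisson} is then $\lesssim Q^{-1/2}$, and the right side is $\lesssim B^{1/2}/Y$. For the $O(Q)$ pairs with $b = q$, the two sides are trivially $O(Q/Y)$ and $O(1)$. After summing over $d$, the total error is
\begin{equation*}
    \lesssim \frac{DB}{Q^{1/2}} + \frac{B^{3/2}}{H} + \frac{Q^2}{H} + DQ \leq H^{5/3}Q^{1/2} + H^{1/2}Q^{3/2} + Q^2 + H^{2/3}Q \lesssim AH^{1/6},
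\end{equation*}
by \eqref{eq:sizes}. Combining this with Step 2, we arrive at
\begin{equation} \label{eq:dual}
    \mathcal{X} = \sum_{N(d) \leq D} \frac{\mu(d)}{HN(d)^2} \sum_k W\Big(\frac{N(k)}{HN(d)^2}\Big) U(\psi_{d,k}) \overline{P(\psi_{d,k})} + O\big(A^{1+\eps}H^{1/6}\big),
\end{equation}
where
\begin{equation*}
    \psi_{d,k}(x) := \leg{d}{x}^2 \overline{\leg{k}{x}}, \qquad U(\psi) := \sum_{b \in \mathcal{B}} v_b \psi(b), \qquad P(\psi) := \sum_{q \in \mathcal{Q}} \psi(q).
\end{equation*}
Write the double sum in \eqref{eq:dual} as $\mathcal{M} + \mathcal{E}$, where $\mathcal{M}$ consists of the terms with $k = d^2m^n$ for some primary $m$.

\medskip
\noindent\textbf{Step 4: the main term.} If $k = d^2m^n$, then $\psi_{d,k}(x) = \mathbf{1}_{(x,dm)=1}$. Therefore
\begin{equation*}
    \mathcal{M} = \frac{1}{H} \sum_{b \in \mathcal{B}} \sum_{q \in \mathcal{Q}} v_b \sum_{(m,bq)=1} W\Big(\frac{N(m)^n}{H}\Big) \sum_{\substack{N(d) \leq D \\ (d,bq)=1}} \frac{\mu(d)}{N(d)^2}.
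\end{equation*}
The innermost sum is at least $2 - \zeta_K(2) > 2 - \zeta(2) > \frac{1}{3}$, so we may discard any triples $(b,q,m)$ we like. Keep those in which $b$ and $m$ are prime, $N(b) \leq B/L$, and $N(m) \leq H^{1/n}$. Their weights are $\gg 1$, and the coprimality condition excludes at most two values of $m$. Since $H \geq A^\eta$, the prime ideal theorem gives
\begin{equation} \label{eq:main}
    \mathcal{M} \gg \frac{1}{H} \cdot \frac{B}{L \log A} \cdot \frac{Q}{\log A} \cdot \frac{H^{1/n}}{\log A} \geq \frac{AH^{1/n}}{L^4}.
\end{equation}

\medskip
\noindent\textbf{Step 5: the error term.} Let $(d,k)$ occur in $\mathcal{E}$, with $d$ squarefree. For every prime $\pi$ we have $2\ord_\pi(d) < n$. Hence $d^2k^{n-1}$ is not an $n$-th power, as otherwise $k$ would be of the form $d^2m^n$. By \eqref{eq:principal}, $\xi\psi_{d,k}$ is a non-principal character modulo $n^2dk$ for every character $\xi$ modulo $n^2$.

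The terms with $N(k) > LHN(d)^2$ are negligible, and in the others $W \lesssim 1$. Let $\mathcal{D}$ be the set of remaining pairs $(d,k)$ in a dyadic range $D_1/2 < N(d) \leq D_1$, where $1 \leq D_1 \leq D$. They satisfy $N(dk) \leq R := LHD_1^3$. Corollary \ref{cor:sieve} gives at once
\begin{equation} \label{eq:P}
    \sum_{(d,k) \in \mathcal{D}} |P(\psi_{d,k})|^2 \lesssim Q\big(R + R^{1/2}Q\big).
\end{equation}

In $U(\psi)$ we may drop the condition $N(b) \leq B$ with negligible error. Detect the congruence $b \equiv 1 \pmod{n^2}$ by the characters $\xi$, and write $\mu^2(b) = \sum_{\ell^2 \mid b} \mu(\ell)$. The terms with $N(\ell) > B$ trivially contribute $O(1)$, so
\begin{equation*}
    U(\psi) \ll 1 + \sum_\xi \sum_{N(\ell) \leq B} \frac{B^{1/2}}{N(\ell)} \, \Big| \theta\Big(\xi\psi, \frac{B}{LN(\ell)^2}\Big) \Big| \lesssim 1 + B^{1/2} \max_\xi \sup_{X > 0} |\theta(\xi\psi, X)|.
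\end{equation*}
Apply \eqref{eq:short} with $F = n^4R$ and $M = F^{1/2}(\log F)^2$, and then Corollary \ref{cor:sieve} with $\alpha_x = \xi(x)N(x)^{-1/2-it}$. We obtain
\begin{equation} \label{eq:U}
    \sum_{(d,k) \in \mathcal{D}} |U(\psi_{d,k})|^2 \lesssim B\big(R + R^{1/2}M\big) \lesssim BR.
\end{equation}
By Cauchy--Schwarz, \eqref{eq:P}, and \eqref{eq:U}, the contribution of $\mathcal{D}$ to $\mathcal{E}$ is
\begin{equation*}
    \lesssim \frac{(BQ)^{1/2}}{HD_1^2} \big(R + R^{3/4}Q^{1/2}\big) \lesssim QH^{1/2}D + Q^{3/2}H^{1/4}D^{1/4} = QH^{7/6} + Q^{3/2}H^{5/12}.
\end{equation*}
Since $H \lesssim Q$, summing over the dyadic ranges gives
\begin{equation} \label{eq:error}
    \mathcal{E} \lesssim AH^{1/6}.
\end{equation}

\medskip
\noindent\textbf{Step 6: conclusion.} By \eqref{eq:dual} and \eqref{eq:error}, we have $\mathcal{X} = \mathcal{M} + O(A^{1+\eps}H^{1/6})$. As $n \leq 4$, we also have $H^{1/n-1/6} \geq A^{\eta/12}$. Taking $\eps < \eta/12$, we see from \eqref{eq:main} that the main term dominates for large $A$, so $|\mathcal{X}| \gg AH^{1/n}L^{-4}$. Comparing with \eqref{eq:upper}, we deduce that
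\begin{equation*}
    \Xi_n(A,B) \gg_\eta A^{1-\eta} H^{2/n} \geq A^{-\eta} \cdot A^{1-1/n}B^{2/n}.
\end{equation*}
Together with $\Xi_n(A,B) \gg A$, this is \eqref{eq:goal}, and both theorems follow. \qed

\begin{thebibliography}{HB00}

\bibitem[BGL]{BGL}
V.~Blomer, L.~Goldmakher, and B.~Louvel, \emph{$L$-functions with $n$-th-order twists}, Int. Math. Res. Not. IMRN (2014), no.~7, 1925--1955.

\bibitem[dF]{dF}
A.~de Faveri, \emph{Optimal large sieve for fixed order characters} (2026), arXiv:2610.04045.

\bibitem[DDH]{DDH}
A.~de Faveri, A.~Dunn, and J.~Hoffstein, \emph{Non-orthogonality of the cubic and quartic large sieves via Rankin--Selberg} (2026), arXiv:2607.07911.

\bibitem[DR]{DR}
A.~Dunn and M.~Radziwi{\l\l}, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. (2) \textbf{200} (2024), no.~3, 967--1057.

\bibitem[GL]{GL}
L.~Goldmakher and B.~Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), no.~2, 193--212.

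\bibitem[HB95]{HB95}
D.~R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), no.~3, 235--275.

\bibitem[HB00]{HB00}
D.~R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem[IR]{IR}
K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Graduate Texts in Mathematics, vol.~84, Springer, New York, 1990.

\bibitem[Jut]{Jut}
M.~Jutila, \emph{On character sums and class numbers}, J. Number Theory \textbf{5} (1973), 203--214.

\bibitem[Lan]{Lan}
E.~Landau, \emph{\"Uber Ideale und Primideale in Idealklassen}, Math. Z. \textbf{2} (1918), 52--154.

\bibitem[RS]{RS}
Z.~Rudnick and K.~Soundararajan, \emph{Lower bounds for moments of $L$-functions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), no.~19, 6837--6838.

\bibitem[Sou]{Sou}
K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s = \frac{1}{2}$}, Ann. of Math. (2) \textbf{152} (2000), no.~2, 447--488.

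\bibitem[XS]{XS}
Y.~Xu and H.~Sang, \emph{A matching lower bound for the sextic large sieve and structured prime moments} (2026), arXiv:2610.17675.

\end{thebibliography}

\end{document}
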